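\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diverg}{div}

\title{Ground states of focusing Mean-Field Games:\\ symmetry, uniqueness and symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ground states of stationary viscous Mean-Field Games on $\RN$, $N\ge2$, with Hamiltonian $|\nabla u|^\gamma/\gamma$ and local coupling. For $1<\gamma\le2$ we prove that every ground state is radial. For focusing power couplings we prove uniqueness up to translations, and we identify the sharp Gagliardo--Nirenberg constant and the critical mass. The result for powers extends to an interval of superquadratic exponents: we convexify the energy at a minimiser, symmetrise the value function of the convex problem, and control its gradient by a blow-up argument. Finally, for every $\gamma>3$ we construct a smooth coupling for which ground states of large mass exist, are classical solutions, and are never radial.
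\end{abstract}

\noindent{\footnotesize\textbf{AMS-Subject Classification}. 35Q89, 35J47, 35B06, 49N80.}

\section{Introduction}

Mean Field Games (MFG), introduced in \cite{LL07,HCM}, describe equilibria among a continuum of small rational agents. When the running cost decreases with the local density, agents are rewarded for gathering and the game is called focusing. A population can then stay confined in the whole space without any external potential. The confined states of least energy play the role that solitons have for the nonlinear Schr\"odinger equation: they appear as profiles in concentration limits, and they determine the threshold mass for collapse. We ask whether these states are radial and unique.

Let $N\ge2$, $\gamma>1$, $p=\gamma'=\gamma/(\gamma-1)$ and $H(\xi)=|\xi|^\gamma/\gamma$. The system is
\begin{equation}\label{MFG}
\begin{cases}
-\Delta u+H(\nabla u)+\lambda=-f(m)&\text{in }\RN,\\
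-\Delta m-\diverg(m\nabla H(\nabla u))=0&\text{in }\RN,\\
m\ge0,\quad\int m=M.
\end{cases}
\end{equation}
The coupling $f$ is continuous on $[0,\infty)$, and we assume throughout that
\begin{equation}\label{fass}
|f(t)|\le C(1+t^\alpha),\qquad\alpha>0,\qquad\alpha(N-p)<p.
\end{equation}
The model case is $f(m)=m^\alpha$. Set $F(t)=\int_0^tf$, and let $\K$ be the set of pairs $(m,w)\in L^1(\RN)\times L^1(\RN;\RN)$ such that\footnote{Where $m=0$, the integrand is $0$ if $w=0$ and $+\infty$ otherwise.}
\[
m\ge0,\qquad\Delta m=\diverg w\ \text{ in distributions},\qquad E(m,w):=\frac1p\int|w|^pm^{1-p}<\infty.
\]
A \emph{ground state of mass $M>0$} is a minimiser of
\[
\Ecal(m,w)=E(m,w)-\int F(m)
\]
among the pairs in $\K$ with $\int m=M$. We denote the infimum by $e(M)$.

For powers, $e(M)=-\infty$ when $\alpha>p/N$. To cover the whole range \eqref{fass} we also consider
\begin{equation}\label{Lambda}
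\Lambda=\inf_{(m,w)\in\K,\ m\not\equiv0}\frac{E(m,w)+\int m}{\|m\|_{1+\alpha}}.
\end{equation}
We call a minimiser an \emph{extremal}, and say that it is \emph{normalised} if $\|m\|_{1+\alpha}^\alpha=\Lambda$. Optimising over dilations shows that \eqref{Lambda} is equivalent to the sharp inequality
\begin{equation}\label{GN}
\Lambda\,\vartheta^\vartheta(1-\vartheta)^{1-\vartheta}\|m\|_{1+\alpha}\le E(m,w)^\vartheta\Big(\int m\Big)^{1-\vartheta},\qquad\vartheta=\frac{N\alpha}{p(1+\alpha)}.
\end{equation}

Let us recall what is known. Cirant \cite{Ci16} identified the critical exponents $p/N$ and $p/(N-p)$. For $\alpha<p/N$, Cesaroni and Cirant \cite{CC} constructed ground states and showed that they describe concentration in the vanishing viscosity limit. Cirant, Kong, Wei and Zeng \cite{CKWZ} related the critical mass at $\alpha=p/N$ to the best constant in \eqref{GN}. Mountain-pass solutions are studied by Kong, Tong and Zeng \cite{KTZ}.

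When $\gamma=2$, the Hopf--Cole transformation reduces \eqref{MFG} to a semilinear equation, and for powers the ground state is radial and unique by \cite{GNN,Kw}. When $\gamma\ne2$, a reduction is available if $w=\nabla m$, as happens for radial solutions \cite{Ci15}; Li, Liu, Wei and Wu \cite{LLWW} recently constructed solutions through the resulting $p$-Laplace equation. In particular, let $Q$ be the unique positive radial solution, vanishing at infinity, of
\begin{equation}\label{Qeq}
-p^{p-1}\Delta_pQ+Q^{p-1}=Q^{p(1+\alpha)-1}.
\end{equation}
Then $m=Q^p$ and $\nabla u=-|\nabla\log m|^{p-2}\nabla\log m$ solve \eqref{MFG} with $f(m)=m^\alpha$ and $\lambda=-1$.

As far as we know, it has remained open for every $\gamma\ne2$ whether ground states are of this form. The difficulty is the divergence-free current $w-\nabla m$. Letting the agents circulate can lower the energy of a non-radial density, and eliminating $w$ leaves a nonlocal functional of $m$, to which the usual reflection arguments do not apply.

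Our main results are the following. We write $m^*$ for the symmetric decreasing rearrangement of $m$.

\begin{thm}\label{thm1}
Let $1<\gamma\le2$. If $(m,w)\in\K$, then $(m^*,\nabla m^*)\in\K$ and
\begin{equation}\label{PS}
E(m^*,\nabla m^*)\le E(m,w),
\end{equation}
with equality only if $w=\nabla m$. For every coupling satisfying \eqref{fass}, every ground state has $w=\nabla m$, and its density is radial about some point.
\end{thm}

\begin{thm}\label{thm2}
Let $f(m)=m^\alpha$ satisfy \eqref{fass}. Suppose that $1<\gamma\le2$, or that $2<\gamma<\gamma_0$, where $\gamma_0>2$ depends only on $N$ and $\alpha$. Then the normalised extremals are exactly the translates of $(Q^p,\nabla Q^p)$, and $\Lambda=\|Q^p\|_{1+\alpha}^\alpha$. Moreover:
\begin{itemize}
\item[(i)] if $\alpha<p/N$, there is exactly one ground state of each mass, up to translations;
\item[(ii)] if $\alpha=p/N$, then $e(M)>-\infty$ if and only if $M\le\|Q\|_p^p$.
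\end{itemize}
\end{thm}

\begin{thm}\label{thm3}
Let $\gamma>3$. There are $f\in C_c^\infty((0,\infty))$ and $M_0>0$ such that ground states of mass $M$ exist for all $M\ge M_0$. Each of them yields a classical solution of \eqref{MFG} with $w=-m\nabla H(\nabla u)$. None of them satisfies $w=\nabla m$, and none has a density that is radial about a point.
\end{thm}

The method comes from the work of Cirant and Tonon \cite{CT} on time-dependent focusing games. They treat the Fokker--Planck equation as a linear constraint and estimate $m$ through the convex energy $E$. They then add to the non-convex functional a term that vanishes to first order at a minimiser, obtain a value function from the resulting convex problem, and bound solutions by blow-up. In \cite{CT} this scheme gives existence. Here the convex problem becomes a comparison device: from its value function we build a radial competitor, and minimality forces the current to vanish.

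Symmetrisation along level sets goes back to Talenti \cite{Ta}. The closest result to \eqref{PS} that we know is due to Ferone, Giarrusso, Messano and Posteraro \cite{FGMP}, who proved isoperimetric inequalities for an ergodic control problem in bounded domains, without coupling and with $\gamma\le2$. Once $w=\nabla m$ is known, we conclude by theorems of Mari\c s \cite{Ma}, Pucci and Serrin \cite{PS}, and Serrin and Tang \cite{ST}. The example uses the surface energy estimates of Modica \cite{Mo}.

Our results settle the question for $\gamma\le2$, and show that symmetry for general couplings is false for $\gamma>3$. They do not settle it for powers with $\gamma\ge\gamma_0$, or for general couplings with $2<\gamma\le3$. The number $\gamma_0$ is not explicit, and the coupling in Theorem \ref{thm3} is not monotone.

Section \ref{prel} collects the tools. Section \ref{sym} contains the convex problem and the proofs of Theorems \ref{thm1} and \ref{thm2}. The example is built in Section \ref{break}. The appendix proves the compactness lemma used for existence.

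\section{Notations and preliminaries}\label{prel}

Integrals are over $\RN$ unless otherwise stated, $\|\cdot\|_s$ is the $L^s$ norm, and $\omega_N=|B_1|$. The integrand of $E$ is convex and one-homogeneous in $(m,w)$. Thus $E$ is weakly lower semicontinuous, and it does not increase under mollification or periodisation. The set $\K$ is invariant under the scalings
\begin{equation}\label{scal}
(m,w)\mapsto\big(c\,m(\cdot/L),\,cL^{-1}w(\cdot/L)\big),\qquad c,L>0,
\end{equation}
which multiply the mass by $cL^N$ and $E$ by $cL^{N-p}$.

We use the following local estimate of Cirant and Verzini \cite{CV}.

\begin{prop}\label{maxreg}
Let $\gamma>2$, $q>N/p$ and $K>0$. There is $C>0$ such that every $u\in C^2(B_2)$ with $\|-\Delta u+H(\nabla u)\|_{L^q(B_2)}\le K$ satisfies
\[
\|D^2u\|_{L^q(B_1)}+\|\nabla u\|_{L^{\gamma q}(B_1)}\le C.
\]
\end{prop}

The next statement reduces symmetry to the vanishing of the current.

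\begin{prop}\label{local}
If a ground state satisfies $w=\nabla m$, then $m$ is radial about some point. If a normalised extremal satisfies $w=\nabla m$, then $m$ is a translate of $Q^p$.
\end{prop}

\begin{proof}
The pairs $(m,\nabla m)\in\K$ are exactly those with $m=|\phi|^p$ and $\phi\in W^{1,p}(\RN)$, and for them $E=p^{p-1}\int|\nabla\phi|^p$. So in both cases $\phi=m^{1/p}$ minimises, in $W^{1,p}(\RN)$, a functional $\int A(\phi,|\nabla\phi|)$ under one nonzero constraint on $\int B(\phi)$. Every minimiser of this problem solves a $p$-Laplace equation with subcritical growth, and is therefore $C^1$ \cite{Se,DB}.

Mari\c s's theorem \cite{Ma} states that the minimisers of such a problem are radial up to translations, provided that $N\ge2$, all minimisers are $C^1$, and the function space is stable under even reflections across hyperplanes. This proves symmetry.

For a normalised extremal, the Euler--Lagrange equation is \eqref{Qeq}. It has at most one nontrivial nonnegative radial solution vanishing at infinity, by \cite{PS} if $p\ge N$ and by \cite{ST} if $p<N$.
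\end{proof}

\subsection{Estimates for the Fokker--Planck equation}

We use the standard local theory for $\Delta m=\diverg(mb)$, for which we refer to \cite{BKRS}. Nonnegative solutions obey Harnack and H\"older estimates that depend only on a local $L^r$ bound on $b$, for some $r>N$. If $b$ is bounded and uniformly H\"older continuous on $\RN$, Schauder estimates then give $|\nabla m|\le Cm$.

If $(m,w)\in\K$ and $\psi$ is Lipschitz with $\Delta\psi\in L^\infty$, then
\begin{equation}\label{test}
\int m\Delta\psi+w\cdot\nabla\psi=0.
\end{equation}
To see this, mollify $\psi$ and multiply it by a cut-off $\chi(\cdot/R)$. The terms containing derivatives of the cut-off are bounded by $C(m+|w|)\mathbf 1_{\{|x|\ge R\}}$.

The following is a stationary version of the energy estimates in \cite{Ci16,CT}.

\begin{lem}\label{Ls}
Let $\gamma>2$ and $1<s<N/(N-p)$. Then $\|m\|_s\le C\big(\int m+E(m,w)\big)$ on $\K$. The same holds on flat cubic tori of side at least $1$, with $C$ independent of the side.
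\end{lem}

\begin{proof}
By mollification we may assume that $m$ is bounded. Let $G$ be the kernel of $(1-\Delta)^{-1}$, so that $m=G*m-\diverg(G*w)$. If $1/r=1/p+1/(\gamma s)$, H\"older's inequality gives $\|w\|_r\le(pE)^{1/p}\|m\|_s^{1/\gamma}$. Since $p<2$ and $1/r-1/s<1/N$, Young's convolution inequality yields
\[
\|m\|_s\le C\|m\|_1+CE^{1/p}\|m\|_s^{1/\gamma},
\]
and the claim follows. The kernel decays exponentially, so its periodisations satisfy the same bounds.
\end{proof}

For $\gamma\le2$ we need a weighted form of the $L^2$ estimate of Bogachev and R\"ockner \cite{BR}.

\begin{lem}\label{pyth}
Let $\gamma\le2$ and $(m,w)\in\K$. Then $\sqrt m\in H^1(\RN)$, and for every Borel function $\theta\ge0$,
\begin{equation}\label{pytheq}
\int_{\{m>0\}}\theta(m)|w|^2=\int_{\{m>0\}}\theta(m)\big(|\nabla m|^2+|w-\nabla m|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Since $p\ge2$, we have $\int|w|^2/m<\infty$. Let $(m_\eps,w_\eps)=e^{\eps\Delta}(m,w)$. The field $w_\eps-\nabla m_\eps$ is integrable and divergence-free. Testing it against a primitive of $\theta\in C_c((0,\infty))$, evaluated at $m_\eps$, gives
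\begin{equation}\label{orth}
\int\theta(m_\eps)\nabla m_\eps\cdot(w_\eps-\nabla m_\eps)=0.
\end{equation}
Thus \eqref{pytheq} holds for the mollified pair and such $\theta$. Letting $\theta(t)\uparrow1/t$, we get $\int|\nabla m_\eps|^2/m_\eps\le\int|w|^2/m$. Hence $\sqrt m\in H^1$.

The integrand in \eqref{orth} is bounded by $Ce^{\eps\Delta}\big((|w|^2+|\nabla m|^2)/m\big)$, which converges in $L^1$. So \eqref{orth} holds at $\eps=0$. This says that the image under $m$ of the finite measure $m^{-1}\nabla m\cdot(w-\nabla m)\mathbf 1_{\{m>0\}}dx$ vanishes. Therefore \eqref{pytheq} holds whenever $t\theta(t)$ is bounded, and in general by monotone convergence.
\end{proof}

\section{Symmetry and uniqueness of ground states}\label{sym}

\subsection{The convexified problem}

In this subsection $\gamma>2$. Given a minimiser $(m,w)$, we add to $\Ecal(n,z)$ the term $\int F(n)-F(m)-f(m)(n-m)$. Up to a constant, the result is the convex functional $E(n,z)-\int Vn$ with $V=f(m)$. Accordingly, set
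\[
\lambda(V)=\inf\Big\{E(n,z)-\int Vn:\ (n,z)\in\K,\ \int n=1\Big\}.
\]

\begin{lem}\label{convex}
Let $V\in L^q(\RN)$ with $N/p<q<\infty$, and suppose that $\lambda=\lambda(V)<0$. Then the infimum is attained by a pair with bounded density. If also $V\in L^\infty$, there is a Lipschitz function $u$, in $W^{2,r}_{\rm loc}$ for all $r<\infty$, such that
\begin{equation}\label{HJ}
-\Delta u+H(\nabla u)+\lambda=-V,
\end{equation}
and every minimiser satisfies $z=-n\nabla H(\nabla u)$.
\end{lem}

\begin{proof}
{\bf 1.} If $V$ is bounded and $u$ is a Lipschitz solution of \eqref{HJ}, then \eqref{test} gives, for all $(n,z)\in\K$,
\begin{equation}\label{verif}
E(n,z)-\int(V+\lambda)n=\int\frac1p|z|^pn^{1-p}+z\cdot\nabla u+nH(\nabla u)\ge0.
\end{equation}
Equality holds exactly when $z=-n\nabla H(\nabla u)$. The same identity holds on a torus.

{\bf 2.} Choose $V_L\in C_c^\infty((-L,L)^N)$ with $V_L\to V$ in $L^q$, and with $\|V_L\|_\infty\le\|V\|_\infty$. On the torus $[-L,L]^N$, the ergodic problem \eqref{HJ} with potential $V_L$ has a classical solution $(u_L,\lambda_L)$, which we normalise by $u_L(0)=0$. Let $n_L$ be the invariant probability density of the drift $-\nabla H(\nabla u_L)$, and let $z_L=-n_L\nabla H(\nabla u_L)$. By \eqref{verif}, $(n_L,z_L)$ solves the periodic minimisation problem, whose value is $\lambda_L$.

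Periodise a competitor $(n,z)\in\K$. The periodised densities, restricted to $[-L,L]^N$, converge to $n$ in $L^1$ and are bounded in $L^{q'}$ by Lemma \ref{Ls}. Hence $\limsup\lambda_L\le\lambda$. Lemma \ref{Ls} with some $s>q'$, followed by interpolation with $L^1$, gives
\[
\Big|\int V_Ln_L\Big|\le C(1+E(n_L,z_L))^\kappa\qquad\text{for some }\kappa<1.
\]
So $\lambda_L$ and $E(n_L,z_L)$ are bounded.

{\bf 3.} By Proposition \ref{maxreg}, the drifts are bounded in $L^{pq}(B_1(x))$, uniformly in $x$ and $L$. Since $pq>N$, the densities $n_L$ are uniformly bounded and equicontinuous. A subsequence of $(n_L,z_L)$ converges, locally uniformly in the first component and weakly in the second, to a pair $(n,z)\in\K$. The limit $n$ is bounded, $\int n\le1$, and
\[
\lambda\int n\le E(n,z)-\int Vn\le\liminf\lambda_L\le\lambda<0.
\]
Therefore $\int n=1$, the pair is a minimiser, and $\lambda_L\to\lambda$.

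If $V$ is bounded, apply Proposition \ref{maxreg} with every exponent $r>N$. The functions $u_L$ are then uniformly Lipschitz, and converge along a subsequence to a solution of \eqref{HJ}. The last assertion follows from \eqref{verif}.
\end{proof}

\begin{prop}\label{exist}
Let $\gamma>2$.
\begin{itemize}
\item[(i)] Extremals exist. Every normalised extremal yields a classical solution of \eqref{MFG} with $f(m)=m^\alpha$ and $\lambda=-1$.
\item[(ii)] If $f\in C_c^\infty((0,\infty))$, $\int f=0$ and $e(M)<0$, then ground states of mass $M$ exist, and each yields a classical solution of \eqref{MFG}.
\end{itemize}
In both cases $w=-m\nabla H(\nabla u)$, the function $u$ is Lipschitz, and $m$ is positive, bounded and vanishes at infinity.
\end{prop}

\begin{proof}
{\bf 1.} Existence is proved in the appendix. Let $(m,w)$ be a normalised extremal. For every $(n,z)\in\K$,
\begin{equation}\label{holder}
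\int m^\alpha n\le\Lambda\|n\|_{1+\alpha}\le E(n,z)+\int n,
\end{equation}
with equalities at $(m,w)$. So $\lambda(m^\alpha)=-1$. By the equality case of H\"older's inequality, the density of every minimiser of the convex problem is a multiple of $m$. Since $1+1/\alpha>N/p$, the first part of Lemma \ref{convex} shows that $m$ is bounded. The second part then provides $u$.

{\bf 2.} In case (ii), let $(m,w)$ be a ground state and let $(n,z)\in\K$ have mass $M$. Differentiate $\Ecal$ along the segment joining these pairs. By convexity of $E$,
\[
E(n,z)-\int f(m)n\ge E(m,w)-\int f(m)m=:\lambda M.
\]
Thus $(m,w)/M$ solves the convex problem with $V=f(m)\in L^1\cap L^\infty$. Differentiating along the mass-preserving scalings \eqref{scal} gives $pE=N\int\big(f(m)m-F(m)\big)$. Hence $\lambda M=e(M)-pE/N<0$, and Lemma \ref{convex} applies.

{\bf 3.} In both cases the drift is bounded and uniformly H\"older continuous. So $m$ is positive and bounded, and $|\nabla m|\le Cm$. Being integrable and Lipschitz, $m$ vanishes at infinity. Schauder estimates, applied in turn to the two equations, give $u\in C^3$ and $m\in C^2$.
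\end{proof}

\subsection{$1<\gamma\le2$: rearranging the density}

\begin{proof}[Proof of Theorem \ref{thm1}]
{\bf 1.} By Lemma \ref{pyth}, $\sqrt m$ and hence $\sqrt{m^*}$ belong to $H^1$. For every Borel $\theta\ge0$,
\begin{equation}\label{wPS}
\int\theta(m^*)|\nabla m^*|^2\le\int\theta(m)|\nabla m|^2.
\end{equation}
Indeed, if $\theta$ is bounded with compact support in $(0,\infty)$, this is the classical P\'olya--Szeg\H o inequality for the function $\int_0^m\sqrt\theta$. The general case follows by monotone convergence. For $p=2$, inequality \eqref{PS} and its equality statement follow from \eqref{pytheq} and \eqref{wPS} with $\theta(t)=1/t$.

{\bf 2.} Let $p>2$. Write $m^*(x)=\varphi(|x|)$, where $\varphi$ is nonincreasing and locally absolutely continuous on $(0,\infty)$. The image under $\varphi$ of the set where $\varphi'$ vanishes or does not exist is contained in a Borel null set $Z$. Each $t\in(0,\|m\|_\infty)\setminus Z$ is taken at exactly one radius $r$, and we set $\beta(t)=|\varphi'(r)|/t>0$. For all other $t$ we set $\beta(t)=0$.

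The gradient of a Sobolev function vanishes almost everywhere on the preimage of a null set. Therefore
\[
|\nabla m^*|=m^*\beta(m^*)\ \text{ a.e.},\qquad\nabla m=0\ \text{ a.e.\ outside }A:=\{\beta(m)>0\}.
\]

{\bf 3.} Let $\beta_k=\min\{\beta,k\}$ and $\theta_k(t)=\beta_k(t)^{p-2}/t$. By equimeasurability,
\[
I_k:=\int m\,\beta_k(m)^p=\int m^*\beta_k(m^*)^p\le\int\theta_k(m^*)|\nabla m^*|^2,
\]
and $I_k$ is finite. By \eqref{wPS}, \eqref{pytheq} and Young's inequality,
\[
I_k+\int_A\theta_k(m)|w-\nabla m|^2\le\int_Am\,\beta_k(m)^{p-2}\Big|\frac wm\Big|^2\le\frac2p\int_A|w|^pm^{1-p}+\frac{p-2}pI_k.
\]
Absorbing the last term and letting $k\to\infty$, we obtain
\[
E(m^*,\nabla m^*)+\frac12\int_A\beta(m)^{p-2}\frac{|w-\nabla m|^2}m\le\frac1p\int_A|w|^pm^{1-p}\le E(m,w).
\]
This proves \eqref{PS}. Equality forces $w=\nabla m$ on $A$, and $w=0=\nabla m$ outside $A$.

{\bf 4.} By \eqref{PS} and the Sobolev embedding for $(m^*)^{1/p}$, the integral $\int F(m)$ is finite on $\K$. Rearrangement preserves it, as well as the mass. So a ground state gives equality in \eqref{PS}, and Proposition \ref{local} applies.
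\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for $\gamma\le2$]
By \eqref{PS}, $\Lambda$ is the infimum of $\big(p^{p-1}\|\nabla\phi\|_p^p+\|\phi\|_p^p\big)/\|\phi\|_{p(1+\alpha)}^p$ over radial functions $\phi\in W^{1,p}$. It is attained, because these embed compactly in $L^{p(1+\alpha)}$. Every extremal gives equality in \eqref{PS}, so Proposition \ref{local} identifies it.

Assertions (i) and (ii) follow from this classification alone. Put $S=\int m^{1+\alpha}$. Along the mass-preserving scalings the energy equals $L^{-p}E-L^{-N\alpha}S/(1+\alpha)$. If $\alpha<p/N$, this has a unique minimum point, and the minimum value is a strictly decreasing function of $S/E^{N\alpha/p}$. So the ground states are the optimally dilated equality cases of \eqref{GN} with mass $M$. This gives (i).

If $\alpha=p/N$, then $\vartheta=1/(1+\alpha)$. Optimality under dilations shows that the normalised extremal has $E=\vartheta\big(E+\int m\big)=S/(1+\alpha)$. Hence \eqref{GN} reads
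\[
\Ecal(m,w)\ge\big(1-(M/\|Q\|_p^p)^\alpha\big)E(m,w),
\]
with equality on all rescaled extremals. Since $E$ is unbounded on those of mass $M$, (ii) follows.
\end{proof}

\subsection{$2<\gamma<\gamma_0$: rearranging the value function}

For $\gamma>2$, the use of Young's inequality above is no longer possible. We rearrange the value function of the convexified problem instead. This works when its gradient does not vary too much on each level set.

\begin{lem}\label{pinch}
Let $\gamma>2$, let $(m,w)$ be a normalised extremal, and let $u$ be given by Proposition \ref{exist}. Suppose that $u(0)=0$, $u>0$ elsewhere, $u\ge|x|-R$ for some $R$, and
\begin{equation}\label{pincheq}
c\min\{1,\sqrt u\}\le|\nabla u|\le Kc\min\{1,\sqrt u\}\qquad\text{in }\RN
\end{equation}
for some $c>0$ and $K\ge1$. If $(\gamma-1)K^{\gamma-2}<2$, then $w=\nabla m$.
\end{lem}

\begin{proof}
{\bf 1.} For $t>0$ the set $\{u=t\}$ is a compact regular hypersurface. Let $P(t)$ be its area, and put
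\[
\nu(t)=\int_{\{u=t\}}\frac{d\mathcal H^{N-1}}{|\nabla u|},\qquad Y(t)=\frac{P(t)}{\nu(t)},\qquad X=\frac{|\nabla u|}{Y(u)}.
\]
Since $Y(t)$ is the harmonic mean of $|\nabla u|$ on $\{u=t\}$, we have $X\le K$ and
\begin{equation}\label{mean}
\int_{\{u=t\}}\frac{X-1}{|\nabla u|}\,d\mathcal H^{N-1}=0.
\end{equation}
Define $h(t)=\exp\big(-\int_0^tY^{\gamma-2}\big)$ and $n=h(u)$. By \eqref{pincheq}, $n$ and $\nabla n$ decay exponentially.

{\bf 2.} Multiply $\Delta u-H(\nabla u)=m^\alpha-1$ by $n$ and integrate by parts:
\[
\int n(m^\alpha-1)=\int nY(u)^\gamma\Big(X^2-\frac{X^\gamma}\gamma\Big).
\]
By assumption, $X^2-X^\gamma/\gamma$ is strictly convex on $[0,K]$. It therefore lies above its tangent $1/p+(X-1)$ at $X=1$. The coarea formula and \eqref{mean} give
\begin{equation}\label{low}
\int n(m^\alpha-1)\ge\frac1p\int nY(u)^\gamma,
\end{equation}
with equality only if $X\equiv1$.

{\bf 3.} Define $r(t)$ by $\omega_Nr(t)^N=|\{u<t\}|$. The isoperimetric inequality gives $r'=\nu/(N\omega_Nr^{N-1})\ge1/Y$. Since $n^*(x)=h(r^{-1}(|x|))$, we have $|\nabla\log n^*|\le Y(t)^{\gamma-1}$ on the sphere of radius $r(t)$. Hence
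\[
E(n^*,\nabla n^*)\le\frac1p\int nY(u)^\gamma.
\]
Combining this with \eqref{low} and \eqref{holder}, we find
\[
\Lambda\|n\|_{1+\alpha}\le E(n^*,\nabla n^*)+\int n^*\le\int m^\alpha n\le\Lambda\|n\|_{1+\alpha}.
\]
All these inequalities are equalities. So $X\equiv1$ and $m$ is a multiple of $n$. Consequently $\nabla m=-mY(u)^{\gamma-2}\nabla u=-m\nabla H(\nabla u)=w$.
\end{proof}

It remains to verify \eqref{pincheq} with a constant $K$ that stays bounded as $\gamma\downarrow2$.

\begin{lem}\label{unif}
Fix $\alpha>0$ with $\alpha(N-2)<2$. Let $\gamma_k\downarrow2$, and let $(m_k,w_k)$ be normalised extremals with value functions $u_k$. After translations, addition of constants and passage to a subsequence, the hypotheses on $u$ in Lemma \ref{pinch} hold for all $u_k$, with $c,K,R$ independent of $k$.
\end{lem}

\begin{proof}
We write $H_k,\Lambda_k$ for the objects associated with $\gamma_k$. In this proof $\Lambda$ and $Q$ refer to $\gamma=2$. Testing with $(Q^2,\nabla Q^2)$ gives $\limsup\Lambda_k\le\Lambda$. Thus $\int m_k\le\int m_k^{1+\alpha}=\Lambda_k^{1+1/\alpha}\le C$.

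{\bf 1.} We show by blow-up that $A_k=\max\{\|\nabla u_k\|_\infty,\|m_k\|_\infty^{\alpha/\gamma_k}\}$ is bounded. Suppose that $A_k\to\infty$, and choose $x_k$ where $|\nabla u_k|$ or $m_k^{\alpha/\gamma_k}$ is at least $A_k/2$. Set
\[
v_k(x)=A_k^{\gamma_k-2}\big(u_k(x_k+A_k^{1-\gamma_k}x)-u_k(x_k)\big),\qquad\mu_k(x)=A_k^{-\gamma_k/\alpha}m_k(x_k+A_k^{1-\gamma_k}x).
\]
Then $|\nabla v_k|\le1$, $\mu_k\le1$, and
\[
\Delta v_k=H_k(\nabla v_k)+\mu_k^\alpha-A_k^{-\gamma_k},\qquad\Delta\mu_k+\diverg(\mu_k\nabla H_k(\nabla v_k))=0.
\]
The $\mu_k$ are equicontinuous, and
\[
\int\mu_k^{1+\alpha}\le CA_k^{N(\gamma_k-1)-\gamma_k(1+1/\alpha)}\to0,
\]
because the exponent tends to $N-2-2/\alpha<0$. So $\mu_k\to0$ uniformly. A subsequence of $v_k$ converges in $C^1_{\rm loc}$ to a solution of $\Delta v=|\nabla v|^2/2$ with $|\nabla v(0)|\ge1/2$. But $e^{-v/2}$ is positive and harmonic, hence constant, which is a contradiction.

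It follows that $|\nabla m_k|\le Cm_k$, and that $\nabla u_k$ is bounded in $C^{1,1/2}(\RN)$.

{\bf 2.} Put $V_k=m_k^\alpha$ and $\Lcal_k=\Delta-\nabla H_k(\nabla u_k)\cdot\nabla$. Then
\begin{equation}\label{Lu}
\Lcal_ku_k=(1-\gamma_k)H_k(\nabla u_k)+V_k-1\le-3/4\qquad\text{where }V_k\le1/4.
\end{equation}
We claim that $u_k$ attains its minimum. Let $t_0$ be its minimum on a closed ball outside which $V_k\le1/4$. Take a smooth concave $\Phi$, with $\Phi'$ and $\Phi''$ bounded, which is constant on $[t_0,\infty)$ and has $\Phi'>0$ elsewhere. By \eqref{test} and \eqref{Lu},
\[
0=\int m_k\Lcal_k\Phi(u_k)\le-\frac34\int m_k\Phi'(u_k).
\]
Hence $u_k\ge t_0$. We normalise so that $u_k(0)=\min u_k=0$. Then $\Delta u_k(0)\ge0$, which gives $m_k(0)\ge1$.

{\bf 3.} Along a subsequence, $u_k\to u$ in $C^2_{\rm loc}$ and $m_k\to m$ locally uniformly. The limit solves the system with $\gamma=2$, and $m$ is bounded, integrable and nonzero. With $w=-m\nabla u$, identity \eqref{test} gives $E(m,w)+\int m=\int m^{1+\alpha}$. Therefore
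\[
\|m\|_{1+\alpha}^\alpha\ge\Lambda\ge\limsup\|m_k\|_{1+\alpha}^\alpha.
\]
By Fatou's lemma, $(m,w)$ is a normalised extremal and $m_k\to m$ in $L^{1+\alpha}$. By equicontinuity, the convergence is uniform on $\RN$.

The case $\gamma=2$ of Theorem \ref{thm2} shows that $m$ is a translate of $Q^2$ and that $\nabla u=-\nabla\log m$. Recall that $Q'<0$ on $(0,\infty)$ and $Q''(0)<0$. Since $\nabla u(0)=0$, we conclude that $m=Q^2$, $D^2u(0)>0$, and $\nabla u\ne0$ away from the origin. Moreover, there is $R$ such that $V_k\le1/4$ outside $B_R$ for all large $k$.

{\bf 4.} We prove that $u_k\ge|x|-R$. Let $\varrho=|x|-R$ and $g=\varrho-\varrho^2/T$ with $T>8N$. If $u_k-g$ were negative somewhere outside $B_R$, it would have a local minimum at a point with $0<\varrho<T$. There $|\nabla u_k|\le1$ and $\Delta u_k\ge\Delta g\ge-2N/T$. The equation gives instead $\Delta u_k\le1/2+1/4-1$, a contradiction. Now let $T\to\infty$.

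By \eqref{Lu} and the gradient bound, there is $\eps>0$ independent of $k$ such that
\begin{equation}\label{Lyap}
\Lcal_ke^{\eps u_k}\le-\tfrac\eps2e^{\eps u_k}\qquad\text{outside }B_R.
\end{equation}
Apply \eqref{test} to $\chi(e^{\eps u_k})$, with $\chi$ smooth, concave, nondecreasing and eventually constant, and let $\chi'\uparrow1$. This gives $\int m_ke^{\eps u_k}\le C$. Since $|\nabla m_k|\le Cm_k$, we obtain $m_k\le Ce^{-\eps|x|}$. In particular, $2V_k+|x||\nabla V_k|\le1$ outside a fixed ball $B_{R'}\supset B_R$.

{\bf 5.} Outside $B_{R'}$, differentiating the equation gives
\[
\Lcal_k(x\cdot\nabla u_k)=(2-\gamma_k)H_k(\nabla u_k)+2V_k-2+x\cdot\nabla V_k\le-1.
\]
Since $|\Lcal_ku_k|\le C$, there is a fixed $\tau>0$ such that $\Lcal_k(x\cdot\nabla u_k-\tau u_k)\le-1/2$ there. For $\delta>0$, the function $x\cdot\nabla u_k-\tau u_k+\delta e^{\eps u_k}$ is a strict supersolution by \eqref{Lyap}, and it tends to $+\infty$. Its minimum outside $B_{R'}$ is thus attained on $\partial B_{R'}$. Letting $\delta\to0$, we get $x\cdot\nabla u_k\ge\tau|x|-C$. Hence $|\nabla u_k|\ge\tau/2$ outside a fixed ball.

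{\bf 6.} By Step 3 and $\nabla u_k(0)=0$, on a small fixed ball both $|\nabla u_k|$ and $\sqrt{u_k}$ are comparable to $|x|$, uniformly for large $k$. Outside that ball, Steps 1 and 3--5 bound $|\nabla u_k|$ and $\min\{1,\sqrt{u_k}\}$ above and below by positive constants. This proves \eqref{pincheq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for $\gamma>2$]
Extremals exist by Proposition \ref{exist}. Suppose that there are $\gamma_k\downarrow2$ and normalised extremals with $w_k\ne\nabla m_k$. Let $K$ be given by Lemma \ref{unif}. Since $(\gamma_k-1)K^{\gamma_k-2}\to1$, this contradicts Lemma \ref{pinch}. So for $\gamma$ close to $2$ every normalised extremal has $w=\nabla m$, and Proposition \ref{local} identifies it. Assertions (i) and (ii) follow as before.
\end{proof}

\section{A symmetry breaking example}\label{break}

Let $\gamma>3$, that is, $p<3/2$. We take $F(t)=t-W(t)$, where $W$ is smooth on $[0,\infty)$ and
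\begin{equation}\label{W}
W(t)=t\ \text{ for }t\le1/8\text{ and }t\ge2,\qquad W(1)=0,\qquad W(t)>0\ \text{ for }t\notin\{0,1\}.
\end{equation}
Then $f=F'\in C_c^\infty((0,\infty))$ and $\int f=0$. For pairs of mass $M$,
\[
\Ecal(m,w)+M=\int D(m,w),\qquad D(m,w):=\frac1p|w|^pm^{1-p}+W(m).
\]
A large mass forms a droplet on which $m\approx1$. We choose $W$ so that currents make its interface unstable.

Write $x=(s,y)\in\R\times\R^{N-1}$. A \emph{planar profile} is an increasing solution $m_0:\R\to(0,1)$ of
\begin{equation}\label{prof}
m_0^{1-p}(m_0')^p=\gamma W(m_0).
\end{equation}
By \eqref{W} and $p<2$, it exists, is unique up to translations, and tends to $0$ and $1$ at $-\infty$ and $+\infty$. Its energy per unit area is
\[
\sigma=\int_0^1g(t)\,dt,\qquad g(t)=\big(\gamma W(t)/t\big)^{1/\gamma}.
\]

\begin{lem}\label{unstable}
There are $W$ as in \eqref{W}, $\varphi\in C_c^\infty(\RN)$ and a divergence-free field $j\in C_c^\infty(\RN;\RN)$ such that $m_0+\varphi>0$ and
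\[
-\kappa:=\int D(m_0+\varphi,\nabla m_0+\nabla\varphi+j)-D(m_0,\nabla m_0)<0.
\]
\end{lem}

\begin{proof}
{\bf 1.} Write $X=m_0'$ and $\rho=m_0^{1-p}X^p$. Let $\zeta$ be a function and $J$ a divergence-free field, both smooth with compact support. Put $z=s+\eps\zeta$, $m=m_0(z)$, $w=\nabla m+\eps J$ and $k=J/X(z)$. By \eqref{prof},
\[
D(m,w)=\rho(z)\Big(\frac1p|\nabla z+\eps k|^p+\frac1\gamma\Big),\qquad D(m_0,\nabla m_0)=\rho(s).
\]
Both $\rho(z)\partial_sz-\rho(s)$ and $\rho(z)k\cdot\nabla z$ are divergences of compactly supported fields. So the change of energy is
\[
\int\rho(z)\Big(\frac1p|\nabla z+\eps k|^p+\frac1\gamma-\partial_sz-\eps k\cdot\nabla z\Big).
\]
Write $J=(J_1,J_y)$. Taylor's formula shows that this equals
\begin{equation}\label{second}
\frac{\eps^2}2\int\rho\Big[(p-1)\Big(\partial_s\zeta+\frac{J_1}X\Big)^2-2\partial_s\zeta\,\frac{J_1}X+|\nabla_y\zeta|^2+\frac{|J_y|^2}{X^2}\Big]+O(\eps^3).
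\end{equation}

{\bf 2.} For $a,b\in C_c^\infty(\R)$, $\omega>0$ and $0\not\equiv\chi\in C_c^\infty(\R^{N-1})$, take
\[
\zeta=a(s)\cos(\omega x_2)\chi(y/R),\qquad\Psi=\omega^{-1}b(s)\sin(\omega x_2)\chi(y/R),
\]
and $J=(\partial_2\Psi,-\partial_s\Psi,0,\dots,0)$. The integral in \eqref{second}, divided by $R^{N-1}$, converges as $R\to\infty$ to a positive multiple of
\[
q=\int_\R\rho\Big[(p-1)\Big(a'+\frac bX\Big)^2-\frac{2a'b}X+\omega^2a^2+\frac{(b')^2}{\omega^2X^2}\Big]ds.
\]
It suffices to arrange that $q<0$, and then to take $R$ large and $\eps$ small.

{\bf 3.} First replace $\rho$ by $X^p$, and allow piecewise smooth data. For $\delta\in(0,1)$ and $B>0$, let $X=1$ on $(0,1)$, $X=\delta$ on $(1,1+\delta)$, and $X=B$ elsewhere. Let $a$ and $b$ be continuous and piecewise affine, with nodes
\[
a(0)=0,\quad a(1)=1,\quad a(1+\delta)=0,\qquad b(-1)=0,\quad b(0)=b(1+\delta)=1,\quad b(2+\delta)=0,
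\]
each vanishing outside its extreme nodes. Integrating over $(0,1)$, over $(1,1+\delta)$ and over the two outer intervals gives
\[
q=\Big(4p-6+\frac{\omega^2}3\Big)+\Big(2\delta^{p-1}+\frac{\omega^2\delta^{p+1}}3\Big)+2B^{p-2}\Big(\frac{p-1}3+\frac1{\omega^2}\Big).
\]
Since $1<p<3/2$, this is negative if $\omega$ and $\delta$ are small and $B$ is then chosen large. It stays negative after a slight mollification of $X,a,b$, with $a$ and $b$ supported in $I=(-2,4)$.

{\bf 4.} Replace $(X,b)$ by $(\eta X,\eta b)$, which multiplies the previous expression by $\eta^p$, and define $m_0(s)=1/2+\eta\int_0^sX$ on $\bar I$. As $\eta\to0$, the omitted factor $m_0^{1-p}$ converges uniformly to a constant. So for small $\eta$ we have $q<0$ with the true weight $\rho$, and $m_0(\bar I)\subset(1/4,3/4)$. Define $W$ on $m_0(\bar I)$ by \eqref{prof}, and extend it to a smooth function satisfying \eqref{W}.
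\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $W$ be given by Lemma \ref{unstable}, and define $R$ by $M=\omega_NR^N$. All limits below are as $R\to\infty$.

{\bf 1.} We first show that pairs $(m,\nabla m)\in\K$ of mass $M$ satisfy, uniformly,
\begin{equation}\label{lower}
\int D(m,\nabla m)\ge(N\omega_N\sigma-o(1))R^{N-1}.
\end{equation}
We may assume that $\int W(m)\le N\omega_N\sigma R^{N-1}$. Fix $\tau\in(0,1)$. Since $W(t)\ge c_\tau t$ for $|t-1|\ge\tau$, the set $\{|m-1|\ge\tau\}$ carries mass $O(R^{N-1})$. Hence $|\{m>1-\tau\}|\ge(1-o(1))M/(1+\tau)$.

By Young's inequality, $D(m,\nabla m)\ge g(m)|\nabla m|$. The coarea formula and the isoperimetric inequality then give
\[
\int D(m,\nabla m)\ge N\omega_N^{1/N}|\{m>1-\tau\}|^{1-1/N}\int_0^{1-\tau}g.
\]
Since $\tau$ is arbitrary, \eqref{lower} follows.

{\bf 2.} We build a better competitor. Fix $\eta>0$. For large $T$, let $n=m_0$ on $[-T,T]$, $n=0$ on $(-\infty,-T-1]$ and $n=1$ on $[T+1,\infty)$, with $n^{1/p}$ affine on the two remaining intervals. We choose $T$ so that $\int_\R D(n,n')\le\sigma+\eta$, and so that $\varphi$ and $j$ are supported in $\{|s|<T\}$. The density $m_R(x)=n(R-|x|)$ has mass $M+O(R^{N-1})$, and
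\[
\int D(m_R,\nabla m_R)\le N\omega_N(\sigma+\eta)R^{N-1}+O(R^{N-2}).
\]

Let $\varphi$ and $j$ be supported in $B_d$. There are at least $c_dR^{N-1}$ disjoint balls of radius $d$ centred on $\partial B_R$, where $c_d>0$ does not depend on $\eta$. In each ball, use orthonormal coordinates in which $s$ points along the inner normal, and add $(\varphi,\nabla\varphi+j)$ to $(m_R,\nabla m_R)$. In these coordinates $m_R\to m_0(s)$ in $C^1$ on the supports of $\varphi$ and $j$. So for large $R$ the new pair belongs to $\K$, and each insertion lowers $\int D$ by at least $\kappa/2$.

The mass is still $M+O(R^{N-1})$. A dilation by a factor $1+O(1/R)$ makes it equal to $M$, and changes $\int D$ by $O(R^{N-2})$. Choosing $\eta$ with $N\omega_N\eta\le c_d\kappa/4$, we obtain
\begin{equation}\label{upper}
e(M)+M\le\big(N\omega_N\sigma-c_d\kappa/4+o(1)\big)R^{N-1}.
\end{equation}

{\bf 3.} For large $M$, \eqref{upper} gives $e(M)<0$. By Proposition \ref{exist}, ground states exist and yield classical solutions. By \eqref{lower} and \eqref{upper}, none of them has $w=\nabla m$.

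Suppose that a ground state $(m,w)$ has radial density, and let $\bar w$ be the average of $w$ over the action of $O(N)$. By convexity, $(m,\bar w)$ is again a ground state. The Fourier transform of $\bar w$ is parallel to the frequency, so $\Delta m=\diverg\bar w$ forces $\bar w=\nabla m$. This is a contradiction.
\end{proof}

\begin{rem}
The quadratic form $(p-1)(A+B)^2-2AB$ appearing in \eqref{second} is nonnegative exactly when $p\ge3/2$. So no planar profile is linearly unstable for $\gamma\le3$. The same exponent limits Lemma \ref{pinch}, whose hypothesis requires $\gamma<3$. We do not know whether $3$ is the true threshold for symmetry with general couplings.
\end{rem}

\appendix
\section{Existence of minimisers for $\gamma>2$}

We use the concentration-compactness principle of Lions \cite{Li}, in a form that never requires cutting off a pair in $\K$.

\begin{lem}\label{profiles}
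Let $\gamma>2$, and let $G$ be continuous, with $G(t)=o(t)$ as $t\to0$ and $|G(t)|\le C(t+t^{1+\alpha})$. Let $(m_k,w_k)\in\K$ have bounded mass and bounded $E$. Along a subsequence, there are at most countably many nonzero pairs $(m^i,w^i)\in\K$ such that
\[
\sum_i\int m^i\le\lim_k\int m_k,\qquad\sum_iE(m^i,w^i)\le\lim_kE(m_k,w_k),\qquad\sum_i\int G(m^i)=\lim_k\int G(m_k).
\]
\end{lem}

\begin{proof}
The constraint gives $m_k-e^{t\Delta}m_k=-\int_0^t\diverg e^{\tau\Delta}w_k\,d\tau$, and so
\begin{equation}\label{heat}
\|m_k-e^{t\Delta}m_k\|_1\le C\sqrt t.
\end{equation}
By Lemma \ref{Ls}, $m_k$ is bounded in $L^s$ for some $s>1+\alpha$, and $w_k$ is bounded in $L^r$ for some $r>1$. Thus every sequence of translates has a subsequence that converges strongly in $L^{1+\alpha}_{\rm loc}$ in the first component and weakly in the second. The limit belongs to $\K$.

We select centres $x_k^i$ inductively, passing to subsequences and then to a diagonal one. Given the first $I\ge0$ centres, let $A_k^{I,R}=\RN\setminus\bigcup_{i\le I}B_R(x_k^i)$ and
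\[
\delta_I=\lim_{R\to\infty}\limsup_k\sup_{x\in A_k^{I,R}}\int_{B_1(x)}m_k.
\]
If $\delta_I=0$, we stop. Otherwise we choose $x_k^{I+1}$, diverging from the previous centres, such that $B_1(x_k^{I+1})$ carries mass at least $\delta_I/2$. Let $(m^i,w^i)$ be the limits of the corresponding translates. The two inequalities follow by lower semicontinuity on disjoint balls. The first one shows that $\delta_I\to0$ if the process does not stop.

For fixed $t$ we have
\[
\lim_{R\to\infty}\limsup_k\sup_{A_k^{I,R}}e^{t\Delta}m_k\le C_t\delta_I.
\]
Together with \eqref{heat}, this shows that for each $\tau>0$ the integral of $(m_k-\tau)_+$ over $A_k^{I,R}$ tends to zero when we let first $k$, then $R$, and then $I$ go to their limits. For each $\eta>0$ there are $\tau,C_\eta>0$ such that
\[
|G(m)|\le\eta(m+m^s)+C_\eta(m-\tau)_+.
\]
So the integral of $|G(m_k)|$ over $A_k^{I,R}$ also tends to zero. Strong convergence on the balls gives the asserted equality.
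\end{proof}

\begin{proof}[Proof of existence in Proposition \ref{exist}]
For (i), Lemma \ref{Ls} gives $\Lambda>0$. Apply Lemma \ref{profiles}, with $G(t)=t^{1+\alpha}$, to a minimising sequence with $\|m_k\|_{1+\alpha}=1$. Then
\[
\Lambda\ge\sum_i\Big(E(m^i,w^i)+\int m^i\Big)\ge\Lambda\sum_i\|m^i\|_{1+\alpha}\ge\Lambda\sum_i\|m^i\|_{1+\alpha}^{1+\alpha}=\Lambda.
\]
Hence each pair $(m^i,w^i)$ is an extremal.

For (ii), the hypotheses give $F\in C_c^\infty((0,\infty))$, so $E$ is bounded along a minimising sequence. Lemma \ref{profiles} with $G=F$ gives pairs of masses $M_i$ such that $\sum M_i\le M$ and $\sum\Ecal(m^i,w^i)\le e(M)<0$. Some index therefore satisfies $\Ecal(m^i,w^i)/M_i\le e(M)/M$. Apply \eqref{scal} to this pair with $c=1$ and $L=(M/M_i)^{1/N}\ge1$. The resulting pair has mass $M$ and energy at most $L^N\Ecal(m^i,w^i)\le e(M)$, so it is a ground state.
\end{proof}

\end{document}
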